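\documentclass[prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{bm,hyperref}
\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lp}{\ell_{\rm p}}
\newcommand{\mpl}{m_{\rm p}}
\newcommand{\gn}{G_{\rm N}}
\newcommand{\rh}{r_{\rm H}}
\newcommand{\Rh}{R_{\rm H}}

\begin{document}
\title{Quantum Mass Function of Thermal Primordial Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the horizon quantum mechanics to a thermal field with any number of quanta in
de~Sitter space. The mass function of primordial black holes then follows from a Fredholm
determinant, with no ansatz for the spatial profile. We prove an explicit exponential bound
for all masses up to the Nariai value and derive the behaviour at large mass, including the
first quantum correction to the thermodynamic estimate of Piran and Wald. The total
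probability scales as $(T/\mpl)^{4s+6}$ for quanta of spin $s$, and the same power gives
the maximum over all states with a Planckian spectrum. This power law comes entirely from
sub-Planckian masses, so that the number of heavier black holes is exponentially smaller
than previously found in this approach.
\end{abstract}
\maketitle

\section{Introduction}

Large density fluctuations in the early Universe have long been studied as a source of
primordial black holes (PBH)~\cite{pbh,sasaki}. Thermal fluctuations are the simplest
candidates. Their rate of collapse in flat space was estimated by Piran and
Wald~\cite{PW}, in terms of a Boltzmann factor and the entropy of the compressed radiation
(see also Ref.~\cite{FS}). The related nucleation of black holes by tunnelling has been
analysed with Euclidean methods~\cite{GPY}, more recently for arbitrary masses in
de~Sitter space~\cite{MSV}.

A description starting from the quantum state of the fluctuation was proposed by Casadio,
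Giugno, Giusti and Lenzi~\cite{CGGL}, using the Horizon Quantum Mechanics
(HQM)~\cite{HQM,local}. They combined a Planckian spectrum of temperature $T$ with an
independent Gaussian profile of width $\lambda$, and their numerical results for the black
hole probability are fitted by\footnote{We set $c=\hbar=k_{\rm B}=1$, so that
$\gn=\lp^2=\mpl^{-2}$. The symbol $\simeq$ means that the ratio of the two sides tends to
one. The positive constants $C$ and $c$ may change from line to line and depend at most on
the parameter $\epsilon$ introduced below.}
\be
P_{\rm BH}\approx 4\cdot 10^3\left(\frac{\gn T}{\lambda}\right)^3 .
\label{old}
\ee
This probability was attributed to black holes of about the Hubble mass, which gave a
power-law mass spectrum. The HQM has also been applied to many-body states that model
existing black holes~\cite{many}. To our knowledge, it has not been used to obtain the
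distribution of the mass inside a sphere for a thermal field, and its local version was
formulated only for discrete spectra~\cite{local}.

Here we first replace Eq.~\eqref{old} by the optimal bound~\eqref{optimal} over all states
with the same spectrum. We then construct the distribution of the enclosed mass for the
whole thermal field. This gives our main results: the bound~\eqref{mainbound} on the mass
function, its asymptotic form~\eqref{mainasym}, and the total probability~\eqref{total}.
The leading exponent at large mass is the thermodynamic one, whose form goes back to
Ref.~\cite{PW}. What we add is an exact quantum distribution behind it, a proof that it
bounds the probability at every mass in de~Sitter space, and the next term in the exponent.

Determinants of the kind we use describe number fluctuations in ideal gases, for which
large deviations were proved at leading order in Ref.~\cite{LLS}. For the next order we
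adapt the method of Kac~\cite{kac} to a curved space and to a symbol that can vanish at
zero energy. As in Ref.~\cite{CGGL}, the state is prescribed on the de~Sitter background,
and self-gravity enters only through the horizon condition.

\section{Thermal primordial black holes}

We consider free massless quanta in the static patch of de~Sitter space of radius $L$.
They can be conformally coupled scalars ($s=0$, with $g=1$ polarisation), photons ($s=1$,
$g=2$) or gravitons ($s=2$, $g=2$). The temperature and occupation numbers
are\footnote{The factor $2\pi$ in $T_{\rm dS}$ is omitted in Ref.~\cite{CGGL}.}
\be
T=\frac1\beta=k\,T_{\rm dS}\ ,\qquad T_{\rm dS}=\frac{1}{2\pi L}\ ,\qquad k\ge1\ ,\qquad
n(E)=\frac{1}{e^{\beta E}-1}\ .
\ee

\subsection{Horizons and modes in de~Sitter}

In the Schwarzschild-de~Sitter geometry, a sphere of areal radius $R$ is a black hole
horizon if it encloses the mass
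\be
M=\frac{R}{2\gn}\left(1-\frac{R^2}{L^2}\right),\qquad R\le\frac{L}{\sqrt3}\ .
\label{constraint}
\ee
The inverse $\Rh(M)$ is defined up to the Nariai mass $M_{\rm N}=L/(3\sqrt3\,\gn)$ and lies
between $2\gn M$ and $3\gn M$.

The background is conformal to $\mathbb R\times\mathbb H^3$, where the hyperbolic space has
curvature radius $L$ and radial coordinate $x=L\,{\rm artanh}(r/L)$. In this optical
geometry, the ball $r<R=yL$ has radius, area and volume
\be
X=L\,{\rm artanh}\,y\ ,\qquad A=\frac{4\pi R^2}{1-y^2}\ ,\qquad
V=2\pi L^3\left(\frac{y}{1-y^2}-{\rm artanh}\,y\right).
\label{XAV}
\ee
Unless stated otherwise we take $R\le L/\sqrt3$. Then $X<0.66\,L$, and $X$, $A^{1/2}$ and
$V^{1/3}$ are all comparable to $R$.

The one-particle space is a sum of channels labelled by the polarisation and by $(l,m)$,
with $l\ge s$. In each channel the Hamiltonian $h$ is given by~\cite{master}
\be
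h^2=-\frac{\dd^2}{\dd x^2}+\frac{l(l+1)}{L^2\sinh^2(x/L)}
\label{master}
\ee
on square-integrable functions of $x>0$ vanishing at $x=0$. We take $x$ as the radial
position of a quantum and write $\chi$ for the projector on $x<X$. For $s=0$, the kernel
of a function $F(h)$ between points of $\mathbb H^3$ at distance $\rho$
is~\cite{camporesi}
\be
F(h)(\bm x,\bm y)=\varphi(\rho)\,\check F(\rho)\ ,\qquad
\varphi(\rho)=\frac{\rho/L}{\sinh(\rho/L)}\ ,\qquad
\check F(\rho)=\int_0^\infty \frac{E\sin(E\rho)}{2\pi^2\rho}\,F(E)\,\dd E\ ,
\label{kernel}
\ee
where $\check F$ is the kernel in flat space.

Let $u_l$ be the $\delta$-normalised modes of energy $E$. The density of states inside the
ball is
\be
\nu(E)=g\sum_{l\ge s}(2l+1)\,\nu_l(E)\le\frac{g\,V E^2}{2\pi^2}\ ,\qquad
\nu_l(E)=\int_0^X u_l^2\,\dd x\ ,
\label{nu}
\ee
since equality holds for $s=0$ by Eq.~\eqref{kernel}. Starting from
$u_0=\sqrt{2/\pi}\,\sin Ex$, the standard factorisation of Eq.~\eqref{master} gives
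\be
u_l=\frac{1}{E_l}\left(\frac lL\coth\frac xL-\frac{\dd}{\dd x}\right)u_{l-1}
=E_l\int_0^x\frac{\sinh^l(x'/L)}{\sinh^l(x/L)}\,u_{l-1}(x')\,\dd x'\ ,
\label{ladder}
\ee
with $E_l^2=E^2+l^2/L^2$. By induction on the second form,
\be
|u_l|\le c_l(E)\left(L\sinh\frac xL\right)^{l+1},\qquad
c_l(E)=\sqrt{\frac2\pi}\,\frac{E\,E_1\cdots E_l}{(2l+1)!!}\ ,
\label{cl}
\ee
and $u_l\simeq c_l\,x^{l+1}$ in the ball when $\eta=(E+1/L)X\to0$. If we insert
Eq.~\eqref{cl} in the sum for $\nu$, successive terms have ratio at most $\eta^2/2$. Using
this for $\eta\le1$, and the inequality~\eqref{nu} for $\eta>1$, we find
\be
\nu\le C\,E^2X^3\eta^{2s}\quad\mbox{for all $\eta$}\ ,\qquad
\frac{\nu}{g\,(2s+1)}\simeq\nu_s\simeq\frac{c_s^2\,R^{2s+3}}{2s+3}
\quad\mbox{for $\eta\to0$}\ .
\label{small}
\ee

\subsection{Global Horizon Quantum Mechanics}

In the global HQM, the energy spectrum of a state determines a probability density
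$\mathcal P_{\rm H}$ for its gravitational radius. If $P_{\rm S}(r<R)$ is the probability
that the whole source lies within $R$, then~\cite{HQM}
\be
P_{\rm BH}=\int_0^\infty P_{\rm S}(r<\rh)\,\mathcal P_{\rm H}(\rh)\,\dd\rh\ .
\label{global}
\ee
In Ref.~\cite{CGGL} the energy above the background has the density
$w(E)=E^2n(E)/[2\zeta(3)T^3]$, the radius is $\rh=3\gn E$, and
$\mathcal P_{\rm H}\propto\rh^2\,w$. We keep these choices in this subsection, so that
\be
\langle\rh^q\rangle=(3\gn T)^q\,\frac{(q+4)!\,\zeta(q+5)}{24\,\zeta(5)}\ .
\label{moments}
\ee
A Gaussian with $\lambda\gg\gn T$ has $P_{\rm S}\simeq4\rh^3/(3\sqrt\pi\,\lambda^3)$, so
the coefficient in Eq.~\eqref{old} is $7560\,\zeta(8)/[\sqrt\pi\,\zeta(5)]\approx4130$.
The integrand is then proportional to $E^7n(E)$. The objects counted by Eq.~\eqref{old}
therefore have a mean mass close to $8T$, which for $T\ll\mpl$ is far below the Hubble mass.

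The profile cannot in fact be chosen independently of the spectrum. Let
$\psi=\oplus_N\psi_N$ be any state in Fock space whose total energy has density
$w=\sum_Nw_N$, where $N$ is the number of quanta. Then
$P_{\rm S}(r<R)=\sum_N\|\chi^{\otimes N}\psi_N\|^2$. Decomposing $\psi_N$ in the spectrum
of $H_N=h_1+\dots+h_N$, the triangle inequality gives
\be
\|\chi^{\otimes N}\psi_N\|^2\le\left(\int_0^\infty\!\sqrt{w_N\,\mu_N}\,\dd E\right)^2,
\qquad \mu_N(E)=\left\|\chi^{\otimes N}\delta(E-H_N)\,\chi^{\otimes N}\right\| .
\label{triangle}
\ee
The right-hand side is concave in $w_N$, so the bound extends to mixed states. We have
$\mu_1=\max_{l\ge s}\nu_l$. For any $N$, bounding the norm by the trace gives
$\mu_N\le\nu^{*N}$, the $N$-fold convolution. By the Cauchy-Schwarz inequality and
Eq.~\eqref{small}, the expression~\eqref{triangle} is therefore at most
\be
t^N\int_0^\infty w_N\,e^{\beta E/2}\,\dd E\ ,\qquad
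t=\int_0^\infty\nu\,e^{-\beta E/2}\,\dd E\le C\,(RT)^{2s+3}\ .
\ee
Hence $P_{\rm S}\le C\,(RT)^{2s+3}$ for all $R$, the cases $t>1$ and $R>L/\sqrt3$ being
trivial. For $RT\to0$ the sectors with $N\ge2$ contribute $O(t^2)$. Dominated convergence
in the sector $N=1$ then gives, uniformly in the state,
\be
P_{\rm S}(r<R)\le[1+o(1)]\,b_s\,R^{2s+3}\ ,\qquad
b_s=\frac{1}{2s+3}\left(\int_0^\infty\!\sqrt{w}\,c_s\,\dd E\right)^2 .
\ee
The one-particle state $\int\sqrt w\,u_s\,\dd E$ attains this bound, because
$u_s\simeq c_s\,x^{s+1}$. Since $\rh T$ is of order $(T/\mpl)^2$, we conclude that, for
$T/\mpl\to0$,
\be
\sup_\psi P_{\rm BH}\simeq b_s\,\langle\rh^{2s+3}\rangle\ ,
\label{optimal}
\ee
which is of order $(T/\mpl)^{4s+6}$.

For scalars, $b_0=16\pi(\ln^22+\pi^2/12)^2\,T^3/[3\zeta(3)]$ and the maximum is about
$1.3\cdot10^5\,(T/\mpl)^6$. Eq.~\eqref{old} can thus hold only for $\lambda T>0.31$. For
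gravitons, the centrifugal barrier lowers the maximum to order $(T/\mpl)^{14}$. At
$k\sim1$, no graviton state with this spectrum reaches the value $(\lp/L)^6$ that
Eq.~\eqref{old} gives for $\lambda\sim L$.

\subsection{Thermal fluctuations of the enclosed mass}
\label{S:law}

A heavy fluctuation contains many quanta, and is surrounded by others that do not
contribute to its mass. We therefore turn to the Gibbs state of the whole field and to the
energy $M_R$ of those quanta that lie within $R$. Since $h$ and $\chi$ do not commute, an
ordering is needed, and we define
\be
e^{\Phi(z)}=\langle e^{\theta M_R}\rangle
\equiv\Big\langle\prod_i\left(1-\chi_i+e^{\theta h_i}\chi_i\right)\Big\rangle\ ,
\qquad z=\beta-\theta>0\ ,
\label{def}
\ee
where $i$ runs over the quanta. This is our one addition to the postulates of the HQM. The
opposite ordering gives the same result. For a single quantum in a stationary state,
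Eq.~\eqref{def} assigns to each energy its probability times the probability that the
corresponding mode is inside the ball. The mean of $M_R$ is then the local mass of
Ref.~\cite{local}.

In a cavity, the trace of $\oplus_NB^{\otimes N}$ over the Bose Fock space is
$\det(1-B)^{-1}$. We take $B=e^{-\beta h}[1+(e^{\theta h}-1)\chi]$ and divide by the
partition function, which gives
\be
e^{\Phi(z)}=\det\left[1-\chi\,a(h)\,\chi\right]^{-1},\qquad
a(E)=\frac{e^{\theta E}-1}{e^{\beta E}-1}\ .
\label{det}
\ee
By Eq.~\eqref{nu}, $\chi a\chi$ is of trace class also for the continuous spectrum. From
now on we use Eq.~\eqref{det} without the cavity.

We must check that it defines a probability distribution. Let $\gamma=\chi\,n\,\chi$ and
$D=\det(1+\gamma)$. The operator $U=(1+n)^{1/2}\chi\,(1+\gamma)^{-1/2}$ obeys
$U^\dagger U=\chi$, so $Q=UU^\dagger$ is a projector. From $a=(1+n)e^{-zh}-n$ we get
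\be
1-\chi a\chi=(1+\gamma)^{1/2}\left(1-U^\dagger e^{-zh}U\right)(1+\gamma)^{1/2}\ .
\ee
With $\Pi_N$ the projector on symmetric states, it follows that
\be
D\,e^{\Phi(z)}=\det\left(1-Qe^{-zh}Q\right)^{-1}
=\sum_{N\ge0}\Tr\left[\Pi_N\,Q^{\otimes N}e^{-zH_N}\right].
\label{detQ}
\ee
The distribution of $M_R$ is therefore
\be
p(M;R)=\sum_{N\ge0}p_N(M)\ ,\qquad
p_N(M)=\frac{e^{-\beta M}}{D}\,\Tr\left[\Pi_N\,Q^{\otimes N}\delta(M-H_N)\right].
\label{law}
\ee
Each term is non-negative because $\Pi_NQ^{\otimes N}$ is a projector. The sum is
normalised because $a=0$ at $\theta=0$.

Since $1\le1+\gamma\le D$, the function $e^{-\beta E}\Tr[Q\,\delta(E-h)]$ lies between
$n\nu/D$ and $n\nu$. Moreover, $\Pi_NQ^{\otimes N}\le Q\otimes\Pi_{N-1}Q^{\otimes(N-1)}$,
because the range of the first projector is contained in that of the second. Thus
\be
p_0=\frac{\delta(M)}{D}\ ,\qquad \frac{n\nu}{D^2}\le p_1\le n\nu\ ,\qquad
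p_N\le(n\nu)*p_{N-1}\ .
\label{rec}
\ee
In particular $p$ is a density for $M>0$, and statements about it are meant almost
everywhere. Summing the last inequality over $N$ gives
\be
p(M;R)\le e^{\Phi(z)-\theta M}\sup_E\left(n\,\nu\,e^{\theta E}\right)
\le\frac{g\,V}{30\,z^2}\,e^{\Phi(z)-\theta M}\qquad(z\le\beta)\ ,
\label{point}
\ee
where we used $n\,e^{\theta E}\le1/(e^{zE}-1)$ and $\max_u u^2/(e^u-1)<0.65<\pi^2/15$.

Now let $W=-\ln(1-a)=\ln(1-e^{-\beta E})-\ln(1-e^{-zE})$, which is non-negative for
$z\le\beta$ and convex in $a$. Jensen's inequality in each eigenvector of
$\chi a\chi$~\cite{berezin} yields
\be
\Phi(z)\le\int_0^\infty\nu\,W\,\dd E\le
\Phi_0(z)\equiv\frac{g\,\pi^2V}{90}\left(\frac1{z^3}-\frac1{\beta^3}\right).
\label{jensen}
\ee
The minimum of $\Phi_0-\theta M$ is at $z=1/\tau$, where $\tau$ is the temperature of
black-body radiation with energy $M$ in the ball,
\be
M=\frac{g\,\pi^2}{30}\,V\tau^4\ ,\qquad \alpha\equiv\frac T\tau\ .
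\label{tau}
\ee
For every $M$ and $R$ with $\alpha\le1$, we thus have
\be
p(M;R)\le\frac{M}{\pi^2\tau^2}\,e^{-I}\ ,\qquad
I=\frac MT\left(1-\frac{4\alpha}{3}+\frac{\alpha^4}{3}\right)\ge(1-\alpha)^2\,\frac MT\ .
\label{upper}
\ee
The last step uses $3-4\alpha+\alpha^4=(1-\alpha)^2(3+2\alpha+\alpha^2)$. Markov's
inequality likewise bounds the probability that $M_R\ge M$ by $e^{-I}$.

\subsection{Surface correction}
\label{S:surface}

We next determine the error in Eq.~\eqref{jensen} for $0<z<\beta$, starting with $s=0$.
The product formula for $\sinh$ gives
\be
a(E)=\frac\theta\beta\,e^{-zE/2}\prod_{j\ge1}
\frac{1+(\theta E/2\pi j)^2}{1+(\beta E/2\pi j)^2}\ .
\ee
Every factor is completely monotone in $E^2$, as $0<\theta<\beta$. By Bernstein's theorem,
each power $a^q$ is then a positive mixture of Gaussians in $E$. Its flat kernel
$\check a_q$ is therefore positive and decreasing, with integral $a(0)^q\le1$. Since also
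$a\le e^{-zE}$,
\be
\check a_q(\rho)\le\frac{3}{4\pi\rho^3}\ ,\qquad \check a_q(0)\le\frac{1}{\pi^2q^3z^3}\ .
\label{kb}
\ee
Expanding the logarithms in $\Phi_0$ and $\Phi$, we have
\be
\Phi_0-\Phi=\sum_{q\ge1}\frac1q\int_{\rm ball}e_q(\bm x)\,\dd V\ ,\qquad
e_q(\bm x)=\left[a^q-(\chi a\chi)^q\right](\bm x,\bm x)\ .
\label{loops}
\ee
Here $e_q\ge0$ is the weight of the closed paths of $q$ steps that start at $\bm x$ and
have a vertex outside the ball.

Let $d$ be the distance from $\bm x$ to the boundary, and let
$\varphi_{\bm x}(\bm y)=\varphi({\rm dist}(\bm x,\bm y))$. We split each path at its first
exit and bound the returning part with Eqs.~\eqref{kernel} and~\eqref{kb}. This gives
\be
e_q(\bm x)\le\frac{3}{4\pi d^3}\sum_{j=1}^{q-1}
\left[(a\chi)^{j-1}a\,(1-\chi)\,\varphi_{\bm x}\right](\bm x)\ .
\label{exit}
\ee
The average of the spherical function $\varphi_{\bm x}$ over a sphere of radius $\rho$
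about $\bm y$ is $\varphi(\rho)\,\varphi_{\bm x}(\bm y)$~\cite{camporesi}, and that sphere
has area $4\pi\rho^2/\varphi^2(\rho)$. Hence
$a\,\varphi_{\bm x}=a(0)\,\varphi_{\bm x}\le\varphi_{\bm x}$, that is
$a(1-\chi)\varphi_{\bm x}\le(1-a\chi)\varphi_{\bm x}$. The sum in Eq.~\eqref{exit} then
telescopes and is at most $\varphi_{\bm x}(\bm x)=1$. We obtain, for any $L$ and $\beta$,
\be
e_q\le\min\left\{\frac{1}{\pi^2q^3z^3},\ \frac{3}{4\pi d^3}\right\}.
\label{dom}
\ee
The integral of this bound over $d>0$ is $C/(qz)^2$, and the spheres inside the ball have
area at most $A$. Limits can therefore be taken under the sum and the integral in
Eq.~\eqref{loops}, after dividing by $A/z^2$.

Set $z=1$ and take any sequence with $X\to\infty$ and $1/\beta\to\alpha\in[0,1]$, so that
$L\to\infty$ as well. At fixed $d$, the area of the sphere through $\bm x$ is asymptotic to
$A$. In normal coordinates at $\bm x$, the ball tends to a half-space and the weight of the
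paths tends pointwise to its flat value. The total weight $\check a_q(0)$ converges too, so
the convergence holds in $L^1$ by Scheff\'e's lemma. Thus $e_q$ tends to its value for a
flat half-space.

For the half-space, the integral of $e_q$ over $d$ is the integral over closed paths of
their largest displacement along the normal. Kac's identity~\cite{kac} states that, for
real steps with a permutation-invariant weight and partial sums $S_j$, the integral of
$\max(0,S_1,\dots,S_q)$ equals that of $\sum_{j\le q}\max(0,S_j)/j$. The positive part of
the normal component of a vector of length $\rho$ has angular integral $\pi\rho$. Therefore
\be
\frac{\Phi_0-\Phi}{A}\to
\sum_{q\ge2}\sum_{j=1}^{q-1}\frac{\pi}{q\,j}\int_0^\infty\!\rho^3\,\check a_j\,\check a_{q-j}\,\dd\rho
=\frac\pi2\int_0^\infty\!\rho^3\,\check W^2\,\dd\rho\equiv\kappa(\alpha)\ ,
\ee
where we symmetrised under $j\to q-j$ and used $W=\sum_ja^j/j$. The same domination shows
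that $\kappa$ is continuous on $[0,1]$. Since $e^{-zE}$ has the flat kernel
$z/[\pi^2(z^2+\rho^2)^2]$,
\be
\kappa(\alpha)=\frac{1}{2\pi^3}\int_0^\infty\!\rho^3
\Bigg\{\sum_{j\ge1}\left[\frac{1}{(j^2+\rho^2)^2}
-\frac{\alpha^3}{(j^2+\alpha^2\rho^2)^2}\right]\Bigg\}^2\dd\rho\ .
\label{kappa}
\ee
This is positive for $\alpha<1$, and\footnote{Summing over $j$ gives
$\kappa(0)=(\pi/32)\int_0^\infty u\,f'(u)^2\,\dd u$, with $f=u^{-1}\coth u-u^{-2}$. Insert
$u^\delta$ and continue each term analytically in $\delta$. Integration by parts reduces
all terms to $Z(v)=\int_0^\infty u^{v-1}\sinh^{-2}\!u\,\dd u=2^{2-v}\Gamma(v)\zeta(v-1)$.
The integral is then the limit of $(-10/3+17\delta/18)\,Z(\delta-2)-2Z(\delta)/3$ as
$\delta\to0$.}
\be
\kappa(0)=-\frac{\pi}{32}\left[\frac{73}{270}+\frac83\,\zeta'(-1)+\frac{80}{3}\,\zeta'(-3)\right]
\approx2.68\cdot10^{-3}\ .
\ee

For $s>0$ we take $g$ copies of the scalar and remove the finitely many channels with
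$l<s$. The potential in Eq.~\eqref{master} is non-negative, so the heat kernel of $h^2$ is
largest for $l=0$ by the Feynman-Kac formula. For any positive mixture of Gaussians $F$,
such as $W$ or $n$, this implies
\be
\int_0^\infty F\,\nu_l\,\dd E\le\frac2\pi\int_0^X\!\dd x\int_0^\infty F\,\sin^2(Ex)\,\dd E\ .
\label{channel}
\ee
With $F=W$, we see that one channel contributes between $0$ and $\pi X/(3z)$ to $\Phi$,
which is negligible against $A/z^2$. For all three spins, and uniformly in $L$ and
$\beta>z$, we conclude that
\be
\Phi(z)=\Phi_0(z)-g\left[\kappa(z/\beta)+o(1)\right]\frac{A}{z^2}\qquad(X/z\to\infty)\ .
\label{two}
\ee

\subsection{Large fluctuations}
\label{S:large}

Fix $0<\epsilon<1$, assume $\alpha\le1-\epsilon$, and let $Y=X\tau\to\infty$. Then $M/\tau$
is of order $Y^3$ and $A\tau^2$ is of order $Y^2$. Eqs.~\eqref{point} and~\eqref{two} at
$z=1/\tau$ give an upper bound on $p$ which includes the surface term. A matching lower
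bound must control the density at the given $M$, since the Boltzmann factor varies on the
scale $T$, which can be arbitrarily smaller than $\tau$.

The determinant~\eqref{det} is a product over channels. We can thus write $M_R=M_1+M_2$
with independent terms, where $M_1$ comes from a single channel with $l=s$. Eq.~\eqref{rec}
holds for each term, and the function $\Phi_2$ of $M_2$ still obeys Eq.~\eqref{two}.
Following Cram\'er's method, we reweight the distribution of $M_2$ by
$e^{\theta M_2-\Phi_2(z)}$, with $|z\tau-1|\le\epsilon/2$. The new mean is $-\Phi_2'(z)$
and the new variance is $\Phi_2''(z)$.

By Eq.~\eqref{detQ}, the function $\Phi_2+\ln D_2=\sum_q\Tr(Q_2e^{-zh}Q_2)^q/q$ is analytic
for ${\rm Re}\,z>0$. H\"older's inequality for traces bounds its modulus by its value at
${\rm Re}\,z$. On the disc of radius $z/2$ about $z$, it is thus at most
$\Phi_0(z/2)+\Tr\gamma=O(Y^3)$. Cauchy's estimate now gives
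\be
\Phi_2''(z)\le\sigma^2\equiv C\,Y^3\tau^2\ .
\ee
Since $\Phi_2-\Phi_0=O(Y^2)$, a finite difference with step $Y^{-1/2}/\tau$ also gives
\be
-\Phi_2'(z)=-\Phi_0'(z)+O(Y^{5/2}\tau)=M\left[(z\tau)^{-4}+o(1)\right].
\ee
As $\sigma=o(M)$, there is a value $z_1\simeq1/\tau$ at which the mean equals $M-3\sigma$.
By Chebyshev's inequality, $E=M-M_2$ then lies in $[\sigma,5\sigma]$ with reweighted
probability at least $3/4$.

The remaining channel supplies the energy $E$. In this range $EX\to\infty$, so the first
form of Eq.~\eqref{ladder} gives $u_s=\sqrt{2/\pi}\,\sin(Ex-s\pi/2)+o(1)$ on $[X/2,X]$,
and $\nu_s\ge cX$. By Eq.~\eqref{rec}, the density of $M_1$ at $E$ is at least
$cXe^{-\beta E}/D_1^2$. Eq.~\eqref{channel} with $F=n\le(T/E)\,e^{-\beta E/2}$ shows that
\be
\ln D_1\le\Tr\gamma_1\le\frac{XT}{2\pi}\ln\left(1+16X^2T^2\right)=O(Y\ln Y)\ .
\ee
Convolving the two distributions and undoing the reweighting, we find
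\be
p(M;R)\ge\frac{c\,X}{D_1^2}\,\exp\left[\Phi_2(z_1)-(\beta-z_1)M-5z_1\sigma\right].
\ee
Here $z_1\sigma=O(Y^{3/2})$, and $\Phi_0(z_1)-(\beta-z_1)M\ge-I$ because $-I$ is the
minimum over $z$. By Eq.~\eqref{two} and the continuity of $\kappa$, the two bounds agree,
and
\be
\ln\left[\tau\,p(M;R)\right]=-I-g\left[\kappa(\alpha)+o(1)\right]A\,\tau^2\ ,
\label{asym}
\ee
uniformly for $\alpha\le1-\epsilon$ and $R\le L/\sqrt3$.

\subsection{Black hole mass function}

In the HQM, the integrand of Eq.~\eqref{global} is the probability density that a sphere is
a horizon~\cite{local}. Its counterpart for the field is the density that the enclosed mass
satisfies Eq.~\eqref{constraint}. The mass function for horizons about the centre of the
patch, and its integral, are thus
\be
\mathcal P(M)=p\big(M;\Rh(M)\big)\ ,\qquad
P_{\rm BH}=\int_0^{M_{\rm N}}\mathcal P(M)\,\dd M\ ,
\ee
with the empty ball ($N=0$) excluded. No width $\lambda$ appears.

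Along $R=\Rh(M)$, the ratio $M/R^3$ decreases and $V/R^3$ increases. Hence $\tau$ decreases
with $M$, and Eqs.~\eqref{XAV} and~\eqref{tau} give its minimum
\be
T_{\rm c}=\tau(M_{\rm N})\approx\frac{0.82}{g^{1/4}\sqrt{\lp L}}\ .
\ee
At $T=T_{\rm c}$ the black-body energy within $r=L/\sqrt3$ already equals the Nariai mass,
and the de~Sitter background ceases to be adequate. This happens at $k\sim\sqrt{L/\lp}$.
We therefore assume $T\le(1-\epsilon)\,T_{\rm c}$, which ensures $\alpha\le1-\epsilon$ at
every mass. Eq.~\eqref{upper} then gives, with no further approximation,
\be
\mathcal P(M)\le\frac{M}{\pi^2\tau^2}\,e^{-I}\le\frac{M}{\pi^2T^2}\,e^{-\epsilon^2M/T}
\qquad(0<M\le M_{\rm N})\ ,
\label{mainbound}
\ee
and, by integration,
\be
P_{\rm BH}(M>M_0)\le\frac{1+\epsilon^2M_0/T}{\pi^2\epsilon^4}\,e^{-\epsilon^2M_0/T}\ .
\label{tail}
\ee

On the horizon, $Y^4$ is of order $MX$, and so of order $(M/\mpl)^2$. Eq.~\eqref{asym}
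thus applies for $M/\mpl\to\infty$, uniformly up to the Nariai mass:
\be
\ln\left[\mpl\,\mathcal P(M)\right]
=-\frac MT+\frac{4M}{3\,\tau}-\frac{g\,\pi^2}{90}\,VT^3
-g\,\kappa(T/\tau)\,A\,\tau^2+o\!\left(\frac M\mpl\right).
\label{mainasym}
\ee
The first three terms form the thermodynamic exponent, evaluated with the optical volume.
The fourth is the cost of localising the quanta near the boundary, and it lowers the
probability by a factor exponential in $M/\mpl$. For $1\ll M/\mpl\ll(\mpl/T)^{4/5}$ we have
$\alpha\to0$, while the third term and the effects of curvature are $o(M/\mpl)$. In that
range
\be
\ln\left[\mpl\,\mathcal P(M)\right]
=-\frac MT+\frac83\left(\frac{g\,\pi^3}{45}\right)^{1/4}\left(\frac M\mpl\right)^{3/2}
-\left[12\sqrt{\frac{5g}{\pi}}\,\kappa(0)+o(1)\right]\frac M\mpl\ .
\ee
For photons or gravitons, the last two coefficients are about $2.89$ and $0.057$.

It remains to compute the total probability for $L/\lp\to\infty$, which implies
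$T/\mpl\to0$. Let $M_0=\sqrt{T\mpl}$. By Eq.~\eqref{tail}, the masses above $M_0$
contribute less than any power of $T/\mpl$. For $E\le M\le M_0$ we have $\eta\to0$ and
$\ln D\le CX^3T^3\to0$ uniformly, so that $p_1\simeq n\nu$. By Eq.~\eqref{small}, the
function $\omega=(1+n)\nu$ is increasing on $[0,M]$ up to a factor $1+o(1)$, hence at most
$2\omega(M)$ there. Iterating Eq.~\eqref{rec}, we get
\be
\sum_{N\ge2}p_N(M)\le e^{-\beta M}\sum_{N\ge2}\frac{[2\omega(M)]^NM^{N-1}}{(N-1)!}
=2\,n\,\nu\left(e^{2M\omega(M)}-1\right).
\ee
This is $o(n\nu)$, since $M\omega(M)\le C\,(M+T)M^2X^3\to0$. Therefore
\be
\mathcal P(M)\simeq g\,\frac{2s+1}{2s+3}\,\frac{c_s^2(M)\,(2\gn M)^{2s+3}}{e^{M/T}-1}
\qquad(M\le M_0)\ .
\ee
The integral over $M$ is a sum of standard Bose integrals, and we finally obtain
\be
P_{\rm BH}\simeq
\begin{cases}
\dfrac{2\,k^6}{189\,\pi}\left(\dfrac{\lp}{L}\right)^{6} & s=0\ ,\\[3mm]
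\dfrac{128}{15\,\pi}\left(\dfrac{k^{10}}{264}+\dfrac{k^8}{480}\right)
\left(\dfrac{\lp}{L}\right)^{10} & s=1\ ,\\[3mm]
\dfrac{512}{315\,\pi}\left(\dfrac{k^{14}}{24}+\dfrac{691\,k^{12}}{13104}+\dfrac{k^{10}}{66}\right)
\left(\dfrac{\lp}{L}\right)^{14} & s=2\ .
\end{cases}
\label{total}
\ee
The powers are the same as in Eq.~\eqref{optimal}. They come from single quanta with
$M\sim T\ll\mpl$, which cannot be regarded as semiclassical black holes.

The initial number of PBH's heavier than $\mpl$ is instead controlled by Eq.~\eqref{tail}.
As an example, take $L=10^5\,\lp$ and $T=1/L$, for which we can set $\epsilon^2=0.99$, and
a visible Universe of size $R_0=10^{62}\,\lp$. With $\lambda=L$, the estimate of
Ref.~\cite{CGGL} gives about $4\cdot10^{30}$ black holes of mass $M_{\rm N}$. Even if we
count $(R_0/L)^3$ patches, rather than the $R_0/L$ used there, we find
\be
N_{\rm BH}(M>\mpl)=\left(\frac{R_0}{L}\right)^3P_{\rm BH}(M>\mpl)<10^{-42000}\ .
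\ee

\section{Conclusions and outlook}

We have derived the HQM mass function of black holes in a thermal field in de~Sitter space,
keeping all numbers of quanta and the exact horizon radius. It is bounded by
Eq.~\eqref{mainbound} at every mass, and given by Eq.~\eqref{mainasym} from well above the
Planck scale up to the Nariai mass. The power $(\lp/L)^6$ of Ref.~\cite{CGGL} is recovered
for scalars and becomes $(\lp/L)^{14}$ for gravitons. In both cases it describes only
sub-Planckian masses.

For $T=T_{\rm dS}$ and $\mpl\ll M\ll M_{\rm N}$, the leading exponent is $-2\pi LM$. This
agrees with the Euclidean weight of a small de~Sitter black hole~\cite{MSV}, which a
power-law spectrum cannot reproduce. The subleading terms need not agree, because that
weight includes the entropy of a horizon which has already formed.

The derivations are complete within the model, whose assumptions should be kept in mind.
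The quanta do not interact, their position is the radial coordinate in Eq.~\eqref{master},
and the enclosed mass is ordered as in Eq.~\eqref{def}. Other choices of localisation could
change $\kappa$ and the dependence on the spin, and self-gravity of the state could change
the entropy term. We have also computed probabilities at a given time rather than rates.

Finally, Sections~\ref{S:law} to~\ref{S:large} remain valid for $L=\infty$. They therefore
apply to conformal radiation in a Gibbs state in a flat radiation dominated universe, where
Eq.~\eqref{asym} with $\alpha=(1+\delta)^{-1/4}$ gives the probability density of a
contrast $\delta>0$. Turning this into an abundance requires the dynamical threshold for
collapse, which we have not addressed.

\end{document}
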